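\documentclass[prd,twocolumn]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Ai}{\operatorname{Ai}}
\begin{document}
\title{Exact acceleration-induced transparency and the stimulated anti-Unruh effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a two-level atom accelerated through a field containing photons, at leading order in the coupling and with adiabatic switching. Acceleration-induced transparency has so far been found at isolated frequencies and accelerations. We construct worldlines on which absorption of resonant light vanishes exactly for every value of the acceleration. The remaining transition probability is given by an Airy function, and above a single threshold it decreases strictly with the acceleration for every state of the mode. We then determine all worldlines, asymptotically at rest, that are exactly transparent at every frequency above the atomic gap. Among them is an explicit sequence along which the proper acceleration rises while the stimulated signal falls at all of these frequencies. We also find the largest enhancement available at a given mean photon number, and show that squeezing gives no advantage under transparency.
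\end{abstract}
\maketitle

\section{Introduction}

A detector with uniform acceleration $a$ responds to the Minkowski vacuum as if it were held at the temperature $a/2\pi$. This is the Unruh effect \cite{unruh,review}. It is usually described with the Unruh-DeWitt (UDW) detector \cite{dewitt}, a two-level atom whose excitation in the vacuum comes from the counter-rotating terms of its coupling to the field. At attainable accelerations this excitation is extremely weak.

\v{S}oda, Sudhir and Kempf \cite{soda} pointed out that $n$ photons amplify the counter-rotating process by a factor $n+1$, and that a suitable worldline can cancel the competing absorption. They called the cancellation acceleration-induced transparency, and located it numerically for one mode at a time. It has since been applied to the protection of entanglement \cite{pzc} and of qubits \cite{tpqc}. The latter work regards transparency for several modes as likely, but treats a single mode. Two related cancellations were found recently. A uniformly accelerated atom has discrete blind frequencies \cite{huyu}, at which the counter-rotating process disappears together with the absorption. The Unruh response can also be cancelled by superposing two worldlines \cite{azizi}.

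The anti-Unruh effect is a decrease of the transition probability with increasing acceleration \cite{brenna,garay}. Analytic conditions for it in the vacuum were given in Ref.~\cite{wu}. Pan and Zhang \cite{pz} asked whether it can be stimulated and combined with transparency. They found numerically that photons enhance it, with a squeezed state performing best among the states compared, and that it persists at a gap where absorption is suppressed. The suppression was exhibited for one acceleration, and absorption was then omitted while the acceleration was varied. However, the anti-Unruh effect compares different accelerations, so transparency is needed at each of them. Moreover, a pulse of light has a finite bandwidth, so transparency is needed on an interval of frequencies.

In this paper we meet each requirement exactly. One family of worldlines is transparent to resonant light at all accelerations and shows the anti-Unruh effect on a half-line of accelerations. A second family is transparent at all frequencies above the gap for an infinite sequence of accelerations, and shows the anti-Unruh effect at each of these frequencies. The second construction adapts the quantized Lorentzian voltage pulses of Levitov and co-workers \cite{levitov,keeling}, which excite electrons from a Fermi sea without creating holes. All results are analytic.

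The second section sets up the model. In the third section we optimize the field state, introduce the first family and prove that it shows the stimulated anti-Unruh effect. The fourth section establishes transparency, first for all accelerations and then for all frequencies above the gap. The fifth section concludes. We set $c=\hbar=k_B=1$.

\section{The Model}

The atom has levels $|g\rangle$ and $|e\rangle$ with gap $\Omega>0$, and couples to a massless scalar field through
\begin{equation}
H_I=\lambda\chi(\tau/\varsigma)\left(e^{i\Omega\tau}\sigma^{+}+e^{-i\Omega\tau}\sigma^{-}\right)\phi[x(\tau),t(\tau)].
\end{equation}
Here $\tau$ is the proper time, and $\chi$ is a real Schwartz function with $\chi(0)=1$, for example a Gaussian. The stimulating light travels in the $+x$ direction. Its modes contribute $q_k(a_ke^{-iku}+\mathrm{H.c.})$ to $\phi$, where $u=t-x$, $k>0$, and $q_k>0$ is a normalization.

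Following Ref.~\cite{soda}, we specify the motion by its Doppler factor $D=du/d\tau$. Any positive $D(\tau)$ defines a timelike worldline through $d(t+x)/d\tau=1/D$. The magnitude of its proper acceleration is
\begin{equation}
A(\tau)=|\dot D|/D .
\end{equation}

To first order the evolution operator is $1-i(\sigma^+Q+\mathrm{H.c.})$, with
\begin{align}
Q&=\sum_k\left(\eta_{-,k}a_k+\eta_{+,k}a_k^\dagger\right),\quad \eta_{\pm,k}=\lambda q_kI_\pm(k),\nonumber\\
I_\pm(k)&=\lim_{\varsigma\to\infty}\int d\tau\,\chi(\tau/\varsigma)\,e^{i\Omega\tau\pm iku(\tau)}. \label{I}
\end{align}
The amplitude $I_-$ describes absorption, and $I_+$ describes the stimulated Unruh process. We keep the leading order in $\lambda$ and then let $\varsigma\to\infty$. This gives a precise meaning to the choice $\chi=1$ of Refs.~\cite{soda,pz}. A dipole coupling to transverse light propagating along the motion replaces $\phi$ by $d\phi/d\tau$. That multiplies both amplitudes by $-i\Omega$ and leaves our conclusions unchanged.

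The limit in Eq.~(\ref{I}) is an oscillatory integral \cite{hormander}. For our explicit worldlines it has the form $\int\chi(\tau(s)/\varsigma)f(s)e^{i\Psi(s)}ds$. The functions $f$, $\Psi'$ and $\tau'$ are rational, $\Psi'$ does not tend to zero at infinity, and $|\tau|$ grows as $|s|$ or $|s|^3$. At large $|s|$ the $j$th derivative of $\chi(\tau(s)/\varsigma)$ is $O(|s|^{-j})$, uniformly in $\varsigma\geq1$. Each integration by parts in the tails therefore gains at least one power of $1/|s|$. After enough steps dominated convergence applies, and derivatives of the switching function drop out. Thus the limit exists, it is independent of $\chi$, and total derivatives integrate to zero. If $\chi=1$ near the origin, the error comes only from $|s|\gtrsim\varsigma^{1/3}$ and is smaller than any power of $1/\varsigma$.

We call a mode exactly transparent if $I_-(k)=0$. For eternal uniform acceleration one has \cite{review,huyu}
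\begin{equation}
|I_+|^2=e^{-2\pi\Omega/a}|I_-|^2=\frac{2\pi}{a\Omega\,(e^{2\pi\Omega/a}-1)}, \label{hyp}
\end{equation}
so absorption always dominates. Transparency with $I_+\neq0$ therefore calls for nonuniform motion, as in Refs.~\cite{soda,pz}. For a family of such motions labelled by $a$, we speak of the anti-Unruh effect when the transition probability decreases with $a$ at fixed gap and field state. We require in addition that $A(\tau)$ increase with $a$ at every proper time at which it is nonzero. There is then no ambiguity about which worldline is the more accelerated.

\section{Stimulated anti-Unruh effect}

An atom starting in $|g\rangle$ is excited with probability $\langle Q^\dagger Q\rangle$. For one mode with mean photon number $n$ this is
\begin{align}
P={}&n|\eta_{-,k}|^2+(n+1)|\eta_{+,k}|^2\nonumber\\
&+2\,\mathrm{Re}\left(\eta_{-,k}\eta_{+,k}^*\langle a_k^2\rangle\right). \label{P}
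\end{align}
Empty modes add a background that does not depend on the state of the light. As in Ref.~\cite{pz} we leave it out, since it can be measured with the light off.

The Cauchy-Schwarz inequality gives the familiar bound $|\langle a_k^2\rangle|^2\leq n(n+1)$, which the squeezed vacuum saturates with any desired phase. The maximum of Eq.~(\ref{P}) over all pure and mixed states is therefore
\begin{align}
P_{\max}={}&n|\eta_{-,k}|^2+(n+1)|\eta_{+,k}|^2\nonumber\\
&+2\sqrt{n(n+1)}\,|\eta_{-,k}\eta_{+,k}| .
\end{align}
For a coherent state with the best phase, $\sqrt{n(n+1)}$ is replaced by $n$. Then $P_{\max}-P_{\rm coh}\leq|\eta_{-,k}\eta_{+,k}|$ and $P_{\rm coh}\geq4n|\eta_{-,k}\eta_{+,k}|$, so
\begin{equation}
P_{\rm coh}\leq P_{\max}\leq\left(1+\frac{1}{4n}\right)P_{\rm coh}. \label{opt}
\end{equation}
Squeezing is thus optimal among all states, but its advantage is small for intense light. Under transparency it has none, because every state gives $P=(n+1)|\eta_{+,k}|^2$. The curves in Fig.~5 of Ref.~\cite{pz} differ because their parameters correspond to different photon numbers, about $14$, $16$ and $30$.

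Now fix a time scale $T>0$. For $a>0$ consider the worldline
\begin{equation}
\tau=T\left(s+\frac{s^3}{3}\right),\qquad u=\tau+aT^2s,\qquad s\in\mathbb{R}. \label{airy}
\end{equation}
Its Doppler factor and proper acceleration are
\begin{align}
D&=1+\frac{aT}{1+s^2},\\
A&=\frac{2a|s|}{(1+s^2)^2(1+s^2+aT)} .
\end{align}
The atom starts from rest, speeds up toward the light source and comes back to rest. As in Ref.~\cite{pz}, $a$ multiplies a fixed profile in the Doppler factor. The relation between $s$ and $\tau$ does not involve $a$, so $A(\tau)$ increases strictly with $a$ for every $\tau\neq0$.

Put $\kappa=kaT^2$ and define
\begin{equation}
J(w)=\int d\tau\,e^{i(w\tau+\kappa s)} .
\end{equation}
Then $I_+=J(k+\Omega)$ and $I_-=J(k-\Omega)^*$. Since $(w\tau'+\kappa)e^{i(w\tau+\kappa s)}$ is a total derivative in $s$, we have for $w>0$
\begin{equation}
J(w)=-\frac{\kappa}{w}\int ds\,e^{i[(wT+\kappa)s+wTs^3/3]} .
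\end{equation}
The integral representation of the Airy function \cite{dlmf} gives
\begin{align}
J(w)&=-\frac{2\pi}{w}\,y\Ai(y+b),\label{J}\\
y&=\frac{\kappa}{(wT)^{1/3}},\qquad b=(wT)^{2/3}.\nonumber
\end{align}
The acceleration enters only through $y$, which is proportional to $a$.

For $X\geq0$ one has $\Ai(X)>0>\Ai'(X)$. The equation $\Ai''=X\Ai$ implies $\Ai'^2-X\Ai^2=\int_X^\infty\Ai^2>0$. Hence $h=-\Ai'/\Ai$ obeys
\begin{equation}
h(X)>\sqrt X,\qquad h'(X)=h(X)^2-X>0. \label{h}
\end{equation}
It follows that
\begin{equation}
\frac{\partial\ln|J|}{\partial y}=\frac1y-h(y+b)
\end{equation}
decreases strictly from $+\infty$ to $-\infty$, and so has exactly one zero. By Eq.~(\ref{h}), at this zero $y^2(y+b)<1$. Since $y^2(y+b)=\kappa^2(1+\kappa/wT)$, the zero lies at $\kappa<1$.

We conclude that $|J(w)|$ has a single maximum as a function of $a$, located below $1/(kT^2)$, and decreases strictly to zero beyond it. The initial rise is unavoidable, because $I_+=0$ for an inertial atom. Physically, a larger $a$ makes the motion more abrupt, but it also blueshifts the light and speeds up the counter-rotating phase. Beyond the maximum the second effect prevails.

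For $k>\Omega$ both $I_+$ and $I_-$ are negative, and both decrease in modulus for $a\geq1/(kT^2)$. By Eq.~(\ref{P}), the anti-Unruh effect then occurs for every state with $\mathrm{Re}\langle a_k^2\rangle\geq0$. This includes Fock and thermal states, and coherent and squeezed states with the optimal phase.

\section{Acceleration-induced transparency}

We first explain why new worldlines are needed. In Ref.~\cite{pz}, $D=v_0+a\tau$ on $[0,T]$ and $D$ is constant outside this interval. Suppose $a>0$ and $kv_0>\Omega$, as for the parameters used there. Let $\Delta=kD-\Omega$ and $\Phi=\int_0^\tau\Delta\,d\tau'$. One integration by parts gives
\begin{equation}
|I_-|=ka\left|\int_0^{\Phi_T}W(\Phi)e^{i\Phi}d\Phi\right|,\qquad W=\Delta^{-3},
\end{equation}
where $\Phi_T=\Phi(T)$. The function $W$ is positive and strictly decreasing. By a classical argument \cite{polya}, the imaginary part of the integral is positive, since it equals
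\begin{equation}
W(\Phi_T)(1-\cos\Phi_T)-\int_0^{\Phi_T}W'(1-\cos\Phi)\,d\Phi .
\end{equation}
In this regime that worldline is not exactly transparent for any acceleration.

There is also an obstruction to transparency over a band. Suppose a worldline is inertial outside a finite interval, as in Refs.~\cite{soda,pz,pzc}. The interval contributes an entire function of $k$ to $I_-$, and each inertial end contributes an exponential divided by $\Omega-kD$. So $I_-(k)$ is meromorphic, and $I_+(k)=I_-(-k)$. If $I_-$ vanishes on an interval of frequencies, then both amplitudes vanish identically.

Now return to the worldline (\ref{airy}) and take $k=\Omega$, the frequency that an atom at rest absorbs most strongly. Then
\begin{equation}
I_-(\Omega)=T\int ds\,(1+s^2)\,e^{-i\Omega aT^2s}=0 \label{zero}
\end{equation}
for every $a>0$, because the integrand is a total derivative. Combining Eqs.~(\ref{P}), (\ref{J}) and (\ref{zero}) gives our first main result.

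\emph{The worldline (\ref{airy}) is exactly transparent at $k=\Omega$ for every $a>0$. For every state of this mode with mean photon number $n$,}
\begin{equation}
P=(n+1)\left(\frac{\pi\lambda q_\Omega}{\Omega}\right)^2y^2\Ai^2(y+b)>0, \label{main1}
\end{equation}
\emph{where $y=\Omega aT^2/(2\Omega T)^{1/3}$ and $b=(2\Omega T)^{2/3}$. This probability has a single maximum, at some $a_*<1/(\Omega T^2)$, and decreases strictly for all $a>a_*$.}

The surviving amplitude need not be small. At $y=1$, which lies beyond the maximum, $|I_+|\to\pi\Ai(1)/\Omega\approx0.43/\Omega$ as $\Omega T\to0$. For comparison, Eq.~(\ref{hyp}) gives $|I_+|<1/\Omega$ for any uniform acceleration.

The worldline (\ref{airy}) is the simplest one with this property. Take any profile $D=1+ag(\tau)$ with $g>0$ continuous. Assume that $G=\int_0^\tau g$ maps $\mathbb{R}$ onto $\mathbb{R}$ and has a polynomially bounded inverse. As a distribution in $a$,
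\begin{equation}
I_-(\Omega)=\int dG\,\frac{d\tau}{dG}\,e^{-i\Omega aG}.
\end{equation}
Since $d\tau/dG$ is real, this vanishes for all $a>0$ if and only if the Fourier transform of $d\tau/dG$ is supported at the origin. That happens exactly when $d\tau/dG$ is a polynomial. Positivity makes the degree even. Degree zero is inertial motion, and degree two gives Eq.~(\ref{airy}) after shifting the origin and rescaling $a$.

The suppression also extends to higher frequencies. Write $v=wT$, so that $|J|\propto v^{-4/3}\Ai[(\kappa+v)v^{-1/3}]$ at fixed $\kappa$. For $\kappa\geq2v$, Eq.~(\ref{h}) gives
\begin{equation}
\frac{\partial\ln|J|}{\partial\ln w}\geq\frac{\kappa-2v}{3}\sqrt{1+\frac{\kappa}{v}}-\frac43 . \label{slope}
\end{equation}
Let $M=\Omega T(aT-4)\sqrt{1+aT/2}$ and suppose $M>4$. For $k>\Omega$ and $w\leq k+\Omega$ we have $v\leq2kT$. The right side of Eq.~(\ref{slope}) is then at least $k(M-4)/3\Omega$. Integrating from $w=k-\Omega$ to $w=k+\Omega$, and using $\ln[(k+\Omega)/(k-\Omega)]\geq2\Omega/k$, we obtain
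\begin{equation}
\left|\frac{I_-(k)}{I_+(k)}\right|\leq e^{-2(M-4)/3}\qquad\text{for all }k\geq\Omega . \label{ratio}
\end{equation}
The criterion $|I_-/I_+|\ll1$ of Ref.~\cite{pz} is thus met for all large accelerations, uniformly over all frequencies above the gap.

We next ask when absorption vanishes exactly on such a band. Consider any worldline for which $\tau(u)$ is continuously differentiable on $\mathbb{R}$ and $\tau'(u)\to1$ as $|u|\to\infty$. This means that the atom is asymptotically at rest. Integration by parts in Eq.~(\ref{I}) gives
\begin{equation}
I_\pm(k)=\mp\frac{k}{\Omega}\int du\,e^{i\Omega\tau(u)\pm iku}. \label{Iu}
\end{equation}
For a general worldline we read this as a distribution in $k$, that is, we test it on wave packets.

By Eq.~(\ref{Iu}), $I_-$ vanishes for all $k>K>0$ if and only if
\begin{equation}
B(u)=e^{iKu-i\Omega\tau(u)}
\end{equation}
contains only components $e^{i\omega u}$ with $\omega\geq0$. A bounded function has this property exactly when it is the boundary value of a bounded analytic function in the upper half-plane. Since $|B|=1$ on the real axis, that function is inner. Since $B$ is continuous, it extends across the axis by reflection.

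The factorization theorem for inner functions \cite{garnett} then shows that $B$ is a constant times $e^{icu}$, with $c\geq0$, times a Blaschke product. The zeros $u_j+i\ell_j$ of the product have $\ell_j>0$ and no finite accumulation point. Differentiating the phase of $B$ gives
\begin{equation}
K-\Omega\tau'(u)=c+\sum_j\frac{2\ell_j}{(u-u_j)^2+\ell_j^2}. \label{phase}
\end{equation}
The left side tends to $K-\Omega$ at infinity. Hence $K\geq\Omega$, and $K=\Omega$ forces $c=0$. Conversely, suppose Eq.~(\ref{phase}) holds with $K=\Omega$ and $c=0$. Convergence of the sum at $u=0$ implies the Blaschke condition, and $B$ is a constant times the corresponding product. This proves our second main result.

\emph{A worldline that is asymptotically at rest is exactly transparent for all $k>\Omega$ if and only if}
\begin{equation}
\frac{d\tau}{du}=1-\frac{2}{\Omega}\sum_j\frac{\ell_j}{(u-u_j)^2+\ell_j^2} \label{class}
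\end{equation}
\emph{for a locally finite collection of points $(u_j,\ell_j)$ with $\ell_j>0$. No such worldline is transparent on a larger half-line $k>K$ with $K<\Omega$.}

The Unruh process survives on every noninertial worldline of this class. If $I_+$ also vanished for all $k>\Omega$, then $B$ would have compact spectrum and would be entire. The identity $B(u)\overline{B(\bar u)}=1$ would exclude zeros, leaving $\tau'=1$.

The mechanism is the half-plane analyticity used in Refs.~\cite{levitov,keeling}, with the Doppler shift in place of the voltage. It brings the same quantization of the pulse area. Integrating Eq.~(\ref{class}) with $N$ terms gives
\begin{equation}
\int(D-1)\,d\tau=\frac{2\pi N}{\Omega}.
\end{equation}
A family of these worldlines with finite area and pointwise increasing $D$ must therefore be discrete.

To exhibit the anti-Unruh effect within this class, fix $T$ and consider
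\begin{align}
\tau&=u-\beta\ell\arctan(u/\ell),\label{lor}\\
\beta&=\frac{aT}{1+aT},\qquad \ell=T(1+aT)^{3/2}.\nonumber
\end{align}
With $\gamma=1-\beta$ and $z=\gamma u/T$, direct differentiation gives
\begin{align}
D&=1+\frac{aT}{1+z^2},\qquad A=\frac{2(1-\gamma)|z|}{T(1+z^2)^2},\\
\tau&=T\int_0^z\frac{1+\zeta^2}{1+\gamma\zeta^2}\,d\zeta .
\end{align}
At fixed $\tau>0$,
\begin{equation}
0<\frac{\partial z}{\partial\gamma}=\frac{1+\gamma z^2}{1+z^2}\int_0^z\frac{\zeta^2(1+\zeta^2)}{(1+\gamma\zeta^2)^2}\,d\zeta\leq\frac{z^3}{3},
\end{equation}
because $(1+\zeta^2)/(1+\gamma\zeta^2)$ is increasing in $\zeta$. In
\begin{equation}
\frac{\partial\ln A}{\partial\gamma}=-\frac{1}{1-\gamma}+\frac{1-3z^2}{z(1+z^2)}\frac{\partial z}{\partial\gamma}
\end{equation}
the first term is below $-1$. The second is positive only for $z^2<1/3$, where it is below $1/9$. Since $\gamma$ decreases with $a$ and $A$ is even in $\tau$, the proper acceleration again increases strictly with $a$ at every $\tau\neq0$.

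The worldline (\ref{lor}) has the form (\ref{class}), with $N$ coincident terms, when $\Omega\beta\ell=2N$. This selects an increasing sequence of accelerations $a_N$ through
\begin{equation}
\Omega a_NT^2\sqrt{1+a_NT}=2N,\qquad N=1,2,\ldots \label{aN}
\end{equation}
At these values
\begin{equation}
e^{i\Omega\tau}=e^{i\Omega u}\left(\frac{2\ell}{\ell+iu}-1\right)^N .
\end{equation}
We insert this in Eq.~(\ref{Iu}) and expand the power. The constant term does not contribute for $k\neq\Omega$. For $j\geq1$, the integral $\int e^{iwu}(\ell+iu)^{-j}du$ vanishes if $w<0$, and equals $2\pi w^{j-1}e^{-w\ell}/(j-1)!$ if $w>0$. Therefore, for every $k>\Omega$,
\begin{equation}
I_-(k)=0,\qquad I_+(k)=-\frac{2\pi k}{\Omega(k+\Omega)}F_N(\xi_N). \label{Ilor}
\end{equation}
Here $\xi_N=2(k+\Omega)\ell_N$, the width $\ell_N$ is the value of $\ell$ at $a=a_N$, and $F_N(\xi)=e^{-\xi/2}p_N(\xi)$ with
\begin{equation}
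p_N(\xi)=\sum_{j=1}^N\binom Nj\frac{(-1)^{N-j}\xi^j}{(j-1)!}=(-1)^{N-1}\xi L^{(1)}_{N-1}(\xi).
\end{equation}
For instance, $N=1$ gives $I_+=-(4\pi k\ell/\Omega)e^{-(k+\Omega)\ell}$.

It remains to compare successive accelerations. The recurrence and differentiation formulas for the Laguerre polynomials $L^{(1)}_j$ \cite{dlmf} read
\begin{align}
p_{j+1}&=(\xi/j-2)p_j-p_{j-1},\label{rec}\\
\xi p_{N+1}'&=(N+1)(p_{N+1}+p_N),\label{der}
\end{align}
with $p_0=0$ and $p_1=\xi$. For $\xi\geq8N$, induction in Eq.~(\ref{rec}) gives $p_{j+1}\geq5p_j>0$ for $1\leq j\leq N$. On this range we thus have
\begin{align}
0<p_{N+1}&\leq(\xi/N-2)\,p_N,\label{b1}\\
\frac{p_{N+1}'}{p_{N+1}}&\leq\frac{6(N+1)}{5\xi}\leq\frac{3}{10}.\label{b2}
\end{align}
In particular $F_{N+1}$ is decreasing there.

Let $r=(k+\Omega)/\Omega>2$ and take $N\geq3\Omega T$. By Eq.~(\ref{aN}) we have $a_NT\geq3$, so $3/4\leq\beta<1$. Then $\xi_N=4rN/\beta$ satisfies
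\begin{equation}
8N<4rN<\xi_N\leq16rN/3 .
\end{equation}
Also $\Omega\ell_N=2N+\Omega T\sqrt{1+a_NT}$, which gives $\xi_{N+1}>\xi_N+4r$. We use in turn the monotonicity of $F_{N+1}$, the integral of Eq.~(\ref{b2}), and Eq.~(\ref{b1}) to get
\begin{align}
\frac{F_{N+1}(\xi_{N+1})}{F_N(\xi_N)}&<\frac{F_{N+1}(\xi_N+4r)}{F_N(\xi_N)}\nonumber\\
&\leq e^{-2r}\left(1+\frac1N\right)^{6(N+1)/5}\left(\frac{\xi_N}{N}-2\right)\nonumber\\
&\leq4^{6/5}\left(\frac{16r}{3}-2\right)e^{-2r}<0.84 . \label{drop}
\end{align}
In the last line we used $(1+1/N)^{N+1}\leq4$. The final expression decreases for $r\geq2$, and at $r=2$ it equals $4^{6/5}(26/3)e^{-4}\approx0.838$.

Finally, let the light be in any multimode state $\rho$ whose photons all have $k>\Omega$. In the continuum we take the spectrum to lie in a compact subinterval of this band. Then $\sum_k\eta_{-,k}a_k\rho=0$, so all terms of $\langle Q^\dagger Q\rangle$ that involve absorption drop out. The excess over the vacuum probability is
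\begin{equation}
S=\sum_{k,k'}\eta_{+,k}\,\eta_{+,k'}\,\mathrm{Re}\langle a_k^\dagger a_{k'}\rangle, \label{S}
\end{equation}
where all the $\eta_{+,k}$ are negative. Equations (\ref{Ilor}), (\ref{drop}) and (\ref{S}) give our third main result.

\emph{At each $a_N$ the worldline (\ref{lor}) is exactly transparent, with $I_+\neq0$, at every $k>\Omega$. For all $N\geq3\Omega T$, passing from $a_N$ to $a_{N+1}$ raises the proper acceleration at every $\tau\neq0$ and multiplies each $|I_+(k)|^2$ in this band by less than $0.71$. Consequently}
\begin{equation}
S(a_{N+1})\leq0.71\,S(a_N)
\end{equation}
\emph{for every state in the band with $\mathrm{Re}\langle a_k^\dagger a_{k'}\rangle\geq0$ for all $k,k'$.}

This covers every single-mode state, filtered thermal light, and coherent pulses of any bandwidth with a flat spectral phase. If $\Omega T\leq1/3$, it covers the whole sequence from $N=1$.

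\section{Conclusion}

We have shown that acceleration-induced transparency and the stimulated anti-Unruh effect coexist exactly, with absorption absent at every acceleration being compared. On the worldline (\ref{airy}) this holds for resonant light and a continuous range of accelerations, with the closed-form probability (\ref{main1}). Equation (\ref{class}) gives all asymptotically resting worldlines that are transparent at every frequency above the gap, and the sequence (\ref{aN}) shows the anti-Unruh effect throughout this band. The multimode transparency anticipated in Ref.~\cite{tpqc} is thereby realized for a continuum of copropagating modes. Under transparency the enhancement of a mode is exactly $n+1$ for every state, so coherent light serves as well as squeezed light.

These results hold at leading order in the coupling and concern the response to the stimulating light, apart from the background of the empty modes. Exact cancellation refers to the adiabatic limit, which a smooth flat-topped switching approaches faster than any power of its duration. When the acceleration and the frequency both vary continuously, we have the exponential bound (\ref{ratio}) rather than an exact zero. An amplitude $I_+$ of order $1/\Omega$ on these worldlines requires relativistic changes of velocity within about one atomic period, which points to analogue systems with a controllable coupling phase as the natural place for a test.

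\begin{thebibliography}{99}
\bibitem{unruh} W. G. Unruh, Phys. Rev. D \textbf{14}, 870 (1976).
\bibitem{review} L. C. B. Crispino, A. Higuchi, and G. E. A. Matsas, Rev. Mod. Phys. \textbf{80}, 787 (2008).
\bibitem{dewitt} B. S. DeWitt, in \emph{General Relativity: An Einstein Centenary Survey}, edited by S. W. Hawking and W. Israel (Cambridge University Press, 1979).
\bibitem{soda} B. \v{S}oda, V. Sudhir, and A. Kempf, Phys. Rev. Lett. \textbf{128}, 163603 (2022).
\bibitem{pzc} Y. Pan, B. Zhang, and Q. Cai, \emph{Entanglement is protected by acceleration-induced transparency in thermal field}, arXiv:2512.06043.
\bibitem{tpqc} B. \v{S}oda, P.-A. Graham, T. R. Perche, and G. Singh, \emph{Trajectory-protected quantum computing}, arXiv:2510.12771.
\bibitem{huyu} J. Hu and H. Yu, \emph{Acceleration-induced spectral blind spots in stimulated atomic transitions}, arXiv:2606.17396.
\bibitem{azizi} A. Azizi, \emph{Worldline-induced transparency}, arXiv:2601.17100.
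\bibitem{brenna} W. G. Brenna, R. B. Mann, and E. Mart\'in-Mart\'inez, Phys. Lett. B \textbf{757}, 307 (2016).
\bibitem{garay} L. J. Garay, E. Mart\'in-Mart\'inez, and J. de Ram\'on, Phys. Rev. D \textbf{94}, 104048 (2016).
\bibitem{wu} D. Wu, J.-C. Yang, and Y. Shi, \emph{Exact conditions for antiUnruh effect in (1+1)-dimensional spacetime}, arXiv:2305.11453.
\bibitem{pz} Y. Pan and B. Zhang, \emph{Enhanced anti-Unruh effect by simulated light-matter interactions}, arXiv:2303.09955.
\bibitem{levitov} L. S. Levitov, H. Lee, and G. B. Lesovik, J. Math. Phys. \textbf{37}, 4845 (1996).
\bibitem{keeling} J. Keeling, I. Klich, and L. S. Levitov, Phys. Rev. Lett. \textbf{97}, 116403 (2006).
\bibitem{hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I} (Springer, 1983), Sec.~7.8.
\bibitem{dlmf} \emph{NIST Digital Library of Mathematical Functions}, Secs.~9.5 and 18.9.
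\bibitem{polya} G. P\'olya, Math. Z. \textbf{2}, 352 (1918).
\bibitem{garnett} J. B. Garnett, \emph{Bounded Analytic Functions} (Academic Press, 1981), Chap.~II.
\end{thebibliography}

\end{document}
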